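\documentclass[prl,10pt,twocolumn,aps]{revtex4}

\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{The largest discernible signal of x-ray vacuum birefringence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Searches for vacuum birefringence with an x-ray probe and an optical pump
rely on photons scattered into directions that the probe leaves dark. So
far their number has been calculated and optimized for particular families
of beams. We derive an upper bound that holds for every solution of
Maxwell's equations as pump, every narrow-band paraxial probe profile, and
every passive filter. It is the product of a pump factor, fixed by the
laser spectrum and the focusing aperture, and a filter factor, which equals
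$1/4$ for background-free detection. We construct fields that approach both
limits. For a Gaussian pump we prove that a circular shadow cannot yield a
filter factor above $0.11$, nor a single wire one above $0.143$, whereas a
grating approaches $1/4$. An explicit ten-bar design raises the yields of
published optimized and tailored beams by a factor of about two with an
absorbing mask, and of three to four with lossless shaping.
\end{abstract}

\maketitle

Quantum electrodynamics (QED) predicts that light scatters off light
\cite{EH}, so that a region of strong field acts on a probe like a
birefringent medium \cite{Toll}. A promising way to see this is to send the
pulse of an x-ray free-electron laser through the focus of a high-intensity
laser \cite{Heinzl,DiPiazza,Dinu}. Only about one probe photon in $10^{12}$
changes its polarization, which is less than x-ray polarimeters let through.
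Karbstein, Gies, Reuter and Zepf \cite{KGRZ} showed that this obstacle can
be overcome by counting the flipped photons that are diffracted out of the
cone of the probe. Their scheme was subsequently optimized over Gaussian
beams \cite{KS,MK}. It was then developed into the dark-field concept, in
which the signal is collected in the shadow of a disc or a wire
\cite{KM,KUMZ,LoI,Smid}. An experiment with a single wire has recently bounded
the cross section at $7\times10^4$ times the QED value \cite{BIREF}. Other
work has examined flying-focus pumps \cite{Formanek} and numerical searches
over beam parameters \cite{Val}. All these studies fix a family of beams at
the outset. To our knowledge, it is not known how many discernible photons a
given laser can produce at best, or which beams produce them.

In this letter we answer both questions. If a filter passes the fraction $b$
of the $N$ probe photons, the number of signal photons behind it obeys
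\begin{equation}
 N_{\rm sig}\leq N\chi_*^2\,\Bigl(\frac{1+\sqrt b}{2}\Bigr)^2 ,
 \label{eq:main}
\end{equation}
where $\chi_*$ is given in closed form by the spectrum and the aperture of
the pump. We show that the bound is sharp and that designs with a single
beam stop fall short of it. The pump factor is a counterpart, for integrals
along a light ray, of Bassett's limit on the field at a point, which is
attained by dipole waves \cite{Bassett}. It is unrelated to the quantum limits
on phase estimation studied in \cite{Heisenberg}. Limits on the separation of
a weak signal from a bright mode are familiar from coronagraphy
\cite{Guyon}, and paired masks from schlieren and x-ray phase imaging
\cite{masks}. We borrow the latter idea and prove that it is optimal here.

We use Heaviside--Lorentz units with $\hbar$ and the speed of light set to
one. The leading interaction is \cite{EH}
${\cal L}_{\rm int}=\frac{c_1}{4}(\vec E^2-\vec B^2)^2+c_2(\vec E\cdot\vec B)^2$,
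with $c_1=\frac{8\alpha^2}{45m^4}$ and $c_2=\frac{14\alpha^2}{45m^4}$. The
probe has frequency $\omega$ and polarization $\bm\epsilon$, and travels along
$\vec n=-\vec e_z$. We label its rays by $X=(x,y,u)$ with $u=t+z$, and points
on a ray by $s=-z$. A probe field $\vec E_{\rm x}$ has the magnetic field
$\vec n\times\vec E_{\rm x}$, so the terms of ${\cal L}_{\rm int}$ quadratic in
it are
$c_1(\vec E_{\rm x}\cdot\vec f)^2+c_2(\vec E_{\rm x}\cdot\tilde{\vec f})^2$.
Here $\vec f=\vec E_\perp+\vec n\times\vec B$ is built from the pump fields,
and $\tilde{\vec f}=\vec n\times\vec f$.

A photon with normalized envelope $\psi(X)$ has the positive-frequency field
$\sqrt{\omega/2}\,\bm\epsilon\,\psi\,{\rm e}^{-i\omega u}$. The first-order
amplitude \cite{emission} for scattering into the envelope $\psi'$ and
polarization $\bm\epsilon'$ is therefore
$i\int{\rm d}^3X\,\psi'^*\chi\psi$, with
\begin{equation}
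 \chi(X)=\omega\tr[C\,{\cal G}(X)]\,,\quad
 {\cal G}_{ij}(X)=\int{\rm d}s\,f_if_j\,. \label{eq:chi}
\end{equation}
The symmetric $2\times2$ matrix $C$ is defined by
\[
 \vec e\cdot C\vec e=c_1(\bm\epsilon'^*\!\cdot\vec e)(\bm\epsilon\cdot\vec e)
 +c_2(\bm\epsilon'^*\!\cdot\tilde{\vec e})(\bm\epsilon\cdot\tilde{\vec e})
\]
for real transverse unit vectors $\vec e$, with
$\tilde{\vec e}=\vec n\times\vec e$. We set
$c=\max_{\vec e}|\vec e\cdot C\vec e|$. For $\bm\epsilon'\perp\bm\epsilon$ the
two products are opposite and of modulus at most $\frac12$, which gives
$c=\frac12(c_2-c_1)=\frac{\alpha^2}{15m^4}$. For equal linear polarizations
$c=c_2$.

Equation~\eqref{eq:chi} is the known eikonal amplitude; cf.\ \cite{Dinu}. It
requires the incident and scattered x rays to have a small relative
bandwidth and angles $\vartheta\ll1$ with $\omega\vartheta^2\ell\ll1$, where
$\ell$ is the interaction length. In our examples
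$\omega\vartheta^2\ell\lesssim10^{-2}$. The bounds below follow from
\Eqref{eq:chi} without a paraxial or envelope approximation for the pump.

Let the pump be any free field,
\[
 \vec E=\sqrt2\,{\rm Re}\int\frac{{\rm d}^3\kappa}{(2\pi)^{3/2}}\,
 \vec a(\bm\kappa)\,{\rm e}^{i(\bm\kappa\cdot\vec x-\Omega t)}\,,\quad
 \Omega=|\bm\kappa|\,,
\]
with energy $W=\int{\rm d}^3\kappa\,|\vec a|^2=\int{\rm d}\Omega\,S(\Omega)$. It
may consist of any number of beams, and $S$ is their total spectrum. The wave
vectors have polar angles $\theta\leq\theta_0\leq\pi$ about $+\vec e_z$ and
azimuths $\varphi$.

A single plane wave contributes
$(1+\cos\theta)\,\vec a+(\hat{\bm\kappa}-\vec n)(\vec n\cdot\vec a)$ to $\vec f$.
Since $\hat{\bm\kappa}\cdot\vec a=0$, squaring shows that this equals
$(1+\cos\theta)\,O\vec a$, where $O(\hat{\bm\kappa})$ is real and preserves
lengths. Along a ray the phase of the wave is
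$\bm\kappa_\perp\cdot\vec x_\perp-\Omega u-ps$, with $p=\Omega(1+\cos\theta)$.
We use the variables $\xi=\ln\Omega$ and $\eta=\ln\frac p2$, with frequencies
in an arbitrary unit. The aperture then becomes a window,
\begin{equation}
 0\leq\xi-\eta\leq L\,,\qquad L=-2\ln\cos\frac{\theta_0}{2}\,.
\end{equation}
Because ${\rm d}^3\kappa=p\,\Omega^2\,{\rm d}\eta\,{\rm d}\xi\,{\rm d}\varphi$,
the amplitude $\vec v=\sqrt p\,\Omega^2\,O\vec a$ is constrained only by
\begin{equation}
 \int{\rm d}\eta\,{\rm d}\varphi\,|\vec v|^2=\Omega^3S(\Omega)\equiv\Sigma(\xi)\,.
 \label{eq:Sigma}
\end{equation}
In these variables
$\vec f=\pi^{-3/2}\,{\rm Re}\int_0^\infty{\rm d}p\,p^{-1/2}\,\vec V{\rm e}^{-ips}$,
and Parseval's theorem yields
\begin{align}
 {\cal G}_{ij}&=\frac{1}{\pi^2}\,{\rm Re}\int{\rm d}\eta\,V_iV_j^*\,,
 \label{eq:G}\\
 \vec V&=\int_\eta^{\eta+L}\!{\rm d}\xi\int_0^{2\pi}\!{\rm d}\varphi\,
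 {\rm e}^{\eta-\xi}\,\vec v\,
 {\rm e}^{i(\bm\kappa_\perp\cdot\vec x_\perp-\Omega u)}\,.\nonumber
\end{align}
Thus only pump waves with the same $p$ add coherently along a ray.

Now take any weight $\mu(\xi)>0$ that satisfies
$\int_\eta^{\eta+L}{\rm d}\xi\,{\rm e}^{2(\eta-\xi)}/\mu(\xi)\leq1$ for all
$\eta$. The Cauchy--Schwarz inequality gives
$|\vec e\cdot\vec V|^2\leq2\pi\int{\rm d}\xi\,{\rm d}\varphi\,\mu\,|\vec e\cdot\vec v|^2$.
As an inequality between matrices, this means
\begin{equation}
 0\leq{\cal G}(X)\leq{\cal K}\,,\quad
 {\cal K}_{ij}=\frac2\pi\,{\rm Re}\!\int\!{\rm d}\eta\,{\rm d}\xi\,{\rm d}\varphi\,
 \mu\,v_iv_j^*\,. \label{eq:K}
\end{equation}
The matrix ${\cal K}$ is the same for all rays, and its trace
$\frac2\pi\int{\rm d}\xi\,\mu\Sigma$ depends only on the spectrum.

One admissible weight is the constant $\mu=\frac12(1-{\rm e}^{-2L})$. A second
one uses the folded spectrum $\Sigma_L(\xi)=\sum_{n\in\mathbb Z}\Sigma(\xi+nL)$.
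It is $\mu=Z/\sqrt{\Sigma_L}$ with $Z=\int_0^L{\rm d}\xi\,\sqrt{\Sigma_L}$, and
is admissible because every window covers exactly one period of $\Sigma_L$.
The corresponding traces are
\begin{align}
 G_1&=\frac{1-\cos^4(\theta_0/2)}{\pi}\int{\rm d}\Omega\,\Omega^2S(\Omega)\,,
 \label{eq:G1}\\
 G_2&=\frac2\pi\Bigl(\int_0^L{\rm d}\xi\,\sqrt{\Sigma_L(\xi)}\Bigr)^2 .
 \label{eq:G2}
\end{align}
For $\theta_0=\pi$ one uses $\Sigma$ itself and integrates over all $\xi$. We
pick the weight with the smaller trace and define
\begin{equation}
 \chi_*=\omega\,c\,\min\{G_1,G_2\}\,. \label{eq:chistar}
\end{equation}

To prove \Eqref{eq:main}, consider a real symmetric matrix $A$ with
$-\frac12{\cal K}\leq A\leq\frac12{\cal K}$. In its eigenbasis
$|A_{jj}|\leq\frac12{\cal K}_{jj}$, and hence
$|\tr CA|\leq\frac c2\tr{\cal K}$. By \Eqref{eq:K} we may choose
$A={\cal G}-\frac12{\cal K}$ or $A=\frac12{\cal K}$. With the constant
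$\chi_c=\frac\omega2\tr C{\cal K}$ we obtain
\begin{equation}
 |\chi(X)-\chi_c|\leq\tfrac12\chi_*\,,\qquad|\chi_c|\leq\tfrac12\chi_*\,.
 \label{eq:disc}
\end{equation}
Any passive arrangement of lenses, stops, mode sorters, monochromators or time
gates acts on the envelope as a linear map ${\cal T}$ with
$\|{\cal T}\|\leq1$. We take it to be the same for both polarizations and
treat the polarimeter separately. Then $b=\|{\cal T}\psi\|^2$ and
$N_{\rm sig}=N\|{\cal T}\chi\psi\|^2$, and
\[
 \|{\cal T}\chi\psi\|\leq\|(\chi-\chi_c)\psi\|+|\chi_c|\,\|{\cal T}\psi\|
 \leq\tfrac12\chi_*(1+\sqrt b)\,.
\]
This is \Eqref{eq:main}. For $b=0$ the last step is the elementary bound of a
variance by a quarter of the squared range.

With a polarimeter of purity ${\cal P}$, the criterion of \cite{KGRZ} calls the
flipped photons discernible if $N_{\rm sig}\geq{\cal P}bN$. For
$\chi_*^2\leq{\cal P}$, \Eqref{eq:main} then requires
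$\sqrt b\leq\chi_*/(2\sqrt{\cal P}-\chi_*)$, so that
\begin{equation}
 N_{\rm dis}\leq\frac{N\chi_*^2}{\bigl(2-\chi_*/\sqrt{\cal P}\bigr)^2}\,.
 \label{eq:dis}
\end{equation}

If the geometry is left completely free, \Eqref{eq:G2} becomes
$\frac2\pi(\int{\rm d}\Omega\sqrt{\Omega S})^2$. For a small relative
bandwidth this equals $4\Omega P$, where
$P=\frac1{2\pi}(\int{\rm d}\Omega\sqrt S)^2$ is the peak power of the
transform-limited pulse. Hence no single-pass arrangement, including multiple
beams, dipole waves and flying foci, can flip a photon with a probability
above
\begin{equation}
 \Bigl(\frac{4\alpha^2}{15}\frac{\omega\Omega P}{m^4}\Bigr)^2
 \simeq1.8\cdot10^{-10}\Bigl(\frac{P}{\rm PW}\,\frac{\omega}{10\,{\rm keV}}\,
 \frac{800\,{\rm nm}}{\lambda}\Bigr)^2 . \label{eq:power}
\end{equation}
The scaling with $\omega\Omega P$ is familiar from long Gaussian pulses
\cite{Heinzl}. Here it appears as a limit for all fields.

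We next show that the filter factor in \Eqref{eq:main} can be approached for
every pump, using angular cuts alone. Start from any normalized envelope
$g(X)$, whose total signal per photon is $p_g=\|\chi g\|^2$. Multiply its
transverse Fourier transform by a bounded mask $M(q_xd)$, where
$M(\phi)=\sum_nM_n{\rm e}^{in\phi}$. The probe becomes a row of foci,
\[
 \psi=\sum_nM_n\,g(x+nd,y,u)\,.
\]
Let the filter be the projection $\Pi_D$ onto those $\vec q$ for which $q_xd$
lies, modulo $2\pi$, in an interval $I$ of length $2\pi\delta$.

By the Riemann--Lebesgue lemma, a bounded periodic function of $q_xd$ can be
replaced by its mean $\langle\cdot\rangle$ in an integral against an
integrable function as $d\to\infty$. Hence
$\|\psi\|^2\to\langle|M|^2\rangle$ and
$\|\Pi_D\psi\|^2\to\langle|M|^21_I\rangle$. The same lemma and dominated
convergence, applied to \Eqref{eq:G}, show that $\chi\to0$ for
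$|\vec x_\perp|\to\infty$. Each focus with $n\neq0$ therefore ceases to
scatter. The foci with $|n|>n_0$ together have the limiting squared norm
$\sum_{|n|>n_0}|M_n|^2$, which is arbitrarily small for large $n_0$. It follows that
$\chi\psi\to\langle M\rangle\chi g$ in norm. After normalizing $\psi$, we find
\begin{equation}
 \frac{N_{\rm sig}}{N}\to\frac{\delta\,|\langle M\rangle|^2}{\langle|M|^2\rangle}\,p_g\,,
 \qquad b\to\frac{\langle|M|^21_I\rangle}{\langle|M|^2\rangle}\,.
 \label{eq:comb}
\end{equation}
Physically, the pump picks out one focus of the row. The light scattered from
a single focus does not carry the stripes and fills the shadows.

For $0\leq\beta<1$, choose $\delta=\frac12(1+\beta)$, with $M=\beta$ on $I$ and
$M=1+\beta$ elsewhere. Then $\langle M\rangle=\langle M^2\rangle=\delta$, and
\begin{equation}
 b\to\beta^2\,,\qquad
 N_{\rm sig}\to Np_g\Bigl(\frac{1+\beta}{2}\Bigr)^2 . \label{eq:sharp}
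\end{equation}
Concentrating $g$ at the maximum of $|\chi|$ gives $p_g\to\max|\chi|^2$. For
$\beta=0$ the mask consists of equal open and opaque stripes, and
\emph{a quarter of the entire signal of the unshaped beam appears in exact
shadows}. If an absorbing grating with open fraction $\nu$ is used and the
absorbed photons are counted as lost, the factor is $\nu^2(1-\nu)$. Its
maximum is $\frac4{27}$ at $\nu=\frac23$. Sharp edges are not essential:
finitely many foci suffice to make $b$ exponentially small (see the
Supplemental Material).

The pump factor is sharp as well. Let $\vec e$ maximize
$|\vec e\cdot C\vec e|$. For any square-integrable $F$, the pump
\begin{equation}
 \vec v=F(\eta)\,{\rm e}^{\eta-\xi}\,\vec e \label{eq:opt1}
\end{equation}
turns the Cauchy--Schwarz step with constant $\mu$ into an equality at $X=0$.
It thus attains $|\chi|=\omega cG_1$ for every aperture. Its focus travels
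with the probe, as in \cite{Formanek}.

The spectrum can also be prescribed in full. If $\Sigma$ is smooth, positive
and log-concave, the Supplemental Material constructs a pump with this
spectrum and
\begin{equation}
 |\chi(0)|\geq\cos^4(\theta_0/2)\,\omega cG_2\,. \label{eq:opt2}
\end{equation}
For symmetric $\Sigma$ the fourth power is replaced by a square. Letting first
the bandwidth and then $\theta_0$ become small shows that \Eqref{eq:power}
cannot be improved either.

Consider the experiment \cite{BIREF}, where $W=4\,{\rm J}$,
$\lambda=800\,{\rm nm}$, $\omega=8766\,{\rm eV}$ and $\theta_0\simeq22^\circ$.
Equation~\eqref{eq:G1} limits the flip probability to $3.9\cdot10^{-13}$, and
its background-free part to $9.7\cdot10^{-14}$. For a Gaussian $\Sigma$ with
the bandwidth of a $23\,{\rm fs}$ pulse, our upper and lower bounds on
$\max|\chi|$ agree to $0.03\%$. An ideal achromatic focus already reaches
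more than $93\%$ of this amplitude. Space-time shaping of this laser can
therefore add less than $14\%$ to the peak flip probability of such a focus.
The larger reserve lies in the probe.

To compare with earlier designs we adopt their model, a paraxial Gaussian
pump of waist $w_0$ and Rayleigh range $z_R$, polarized at $45^\circ$ to the
probe. The durations $\tau$ of the pump and $T$ of the probe are full
$1/{\rm e}^2$ widths of Gaussian intensity profiles. Up to a sign,
\begin{equation}
 \chi=\chi_0\Bigl\langle\frac{w_0^2}{w^2}\,
 {\rm e}^{-2\vec x_\perp^2/w^2}\Bigr\rangle_{\!s}\,,\quad
 \chi_0=\frac{4\alpha^2}{15\pi}\frac{\omega W}{m^4w_0^2}\,. \label{eq:gauss}
\end{equation}
Here $w^2=w_0^2(1+s^2/z_R^2)$, and $s$ is averaged over a Gaussian with mean
$-u/2$ and standard deviation $\tau/8$.

For a probe with temporal envelope $h(u)$ and arbitrary transverse profile,
let $N_{\rm ax}=N\int{\rm d}u\,|h|^2\chi^2(0,0,u)$ be the total signal of a
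narrow on-axis beam. Since $0\leq\chi\leq\chi(0,0,u)$, our proof applies at
each $u$. For angular filters, Eqs.~\eqref{eq:main} and \eqref{eq:dis} then
hold with $\chi_*^2$ replaced by $N_{\rm ax}/N$. By \Eqref{eq:sharp} they
are sharp for every probe duration.

We distinguish three shapes for the dark region in which the signal is
counted: (a) a disc or its exterior, (b) a strip or its exterior, and (c) the
shadows of a grating. Cases (a) and (b) are the detection regions of
\cite{KGRZ,MK}, of annular beams, and of the wire in \cite{BIREF}. The suprema
$R$ of $N_{\rm sig}/N_{\rm ax}$, taken over all sizes of the region and all
probe profiles that vanish in it, satisfy
\begin{equation}
 R_{\rm (a)}<0.11\,,\quad R_{\rm (b)}\leq\frac1{4\pi}+\frac1{16}<0.143\,,\quad
 R_{\rm (c)}=\frac14\,. \label{eq:R}
\end{equation}
The first two bounds are proved in the Supplemental Material. A leakage $b$
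adds at most $\sqrt b$ to $\sqrt R$. As $\frac4{27}>0.148$, even an absorbing
grating charged with its losses outperforms any single disc or wire that is
granted lossless beam shaping. We note that the leading-order estimate for an
annular beam in \cite{KUMZ} amounts to $(5\sqrt5-11)N\chi_0^2\simeq0.18N\chi_0^2$.
By \Eqref{eq:R} it overstates what a circular shadow can collect.

For the parameters of \cite{KGRZ}, which finds
$N_{\rm ax}=1.39\cdot10^{-12}N$ and uses ${\cal P}=5.7\cdot10^{-10}$, the optimum
is $N_{\rm dis}=3.65\cdot10^{-13}N$. The scheme of \cite{KGRZ} gives
$7.37\cdot10^{-14}N$, so its $265$ photons per hour can be raised to about
$1300$, and no further by angular cuts.

Finally, we show that a modest grating comes close to the limit. Let a
Gaussian probe of $N_0$ photons, which would focus to a waist
$\rho w_0\leq\frac12w_0$, pass an absorbing grating with $d=4w_0$. The number of
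flipped photons in the shadows is at least
\begin{equation}
 N_0\chi_0^2\,\nu^2(1-\nu)
 \biggl[\frac{1}{1+\rho^2+\frac{\tau^2+T^2}{64z_R^2}}-\frac{1}{32{\rm e}}\biggr]^2 .
 \label{eq:finite}
\end{equation}
If the same profile is prepared without loss, $\nu^2$ is replaced by $\nu$.
(For many periods, a phase grating does this by the Talbot effect
\cite{Lohmann}.) About five bars span the $1/{\rm e}^2$ diameter of the beam for
$\rho=\frac12$, and ten for $\rho=\frac14$.

We evaluate \Eqref{eq:finite} for two published benchmarks, both with
$W=10\,{\rm J}$, $\lambda=800\,{\rm nm}$ and $\omega=12914\,{\rm eV}$. The tailored
beam of \cite{KM} has $w_0=1\,\mu{\rm m}$, $\tau=T=25\,{\rm fs}$ and
$N_0=10^{12}$. It yields $0.094$ discernible photons per shot in its central
shadow and $0.14$ outside the beam. The optimization over Gaussian probes in
\cite{MK} has $w_0=1.7\,\mu{\rm m}$ and $\tau=42\,{\rm fs}$; from its range of
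probes we take $T=219\,{\rm fs}$ and $N_0=8.26\cdot10^{11}$. The numbers of
discernible photons per shot are
\begin{center}
\begin{tabular}{c|c|c|c|c}
 Ref. & published & $\rho$ & absorbing & lossless\\
 & & & $\nu=\frac23$ & $\nu=\frac12$\\[1pt]
 \hline
 \cite{KM} & $0.23$ & $1/2$ & $>0.33$ & $>0.56$\\
 & & $1/4$ & $>0.45$ & $>0.76$\\
 \hline
 \cite{MK} & $0.01$ & $1/2$ & $>0.018$ & $>0.031$\\
 & & $1/4$ & $>0.023$ & $>0.039$
\end{tabular}
\end{center}
In the first row the probe divergence is $61\,\mu{\rm rad}$, close to that of
\cite{KM}, and the stripes have a period of $24\,\mu{\rm rad}$. The published
numbers admit a background up to the level of the signal, whereas ours refer
to $b=0$.

Like the benchmarks, these yields assume ideal optics and alignment. Stray
scattering is a major source of background in practice \cite{BIREF}. It is
covered by the upper bound, but a grating has more edges than a wire, and the
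leakage of a real device remains to be measured. The factor $1/4$ concerns
photon counting; homodyne schemes \cite{Pohle} are constrained only through
$|\chi|\leq\chi_*$. For probes much longer than the peak of $\chi$,
\Eqref{eq:main} remains valid, but we have determined the exact optimum only
for Gaussian pumps.

In conclusion, the spectrum and aperture of a laser fix the largest
vacuum-birefringence amplitude it can produce, and at most a quarter of the
corresponding signal can be counted free of background. Both limits can be
approached by explicit fields. At the aperture of the present experiment an
ideal conventional focus is nearly optimal. A single beam stop is not, and
replacing it by a grating closes the gap.

\onecolumngrid

\section*{Supplemental Material}

Here we give the derivations of Eqs.~\eqref{eq:opt2}, \eqref{eq:R} and
\eqref{eq:finite}, and the smooth masks mentioned in the main text.

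\emph{Pump with a prescribed spectrum.} Let $\Sigma$ be smooth, positive,
integrable and log-concave in $\xi$, and let $L<\infty$. Define
\begin{equation}
 \Phi(\eta)=\frac{\sum_{n\geq0}\Sigma(\eta-nL)}{\Sigma_L(\eta)}\,,\qquad
 \frac{\Phi}{1-\Phi}=\frac{\sum_{n\geq0}\Sigma(\eta-nL)/\Sigma(\eta)}
 {\sum_{n\geq1}\Sigma(\eta+nL)/\Sigma(\eta)}\,.
\end{equation}
By log-concavity, each term in the last numerator is nondecreasing in $\eta$,
and each term in the denominator is nonincreasing. Hence $\Phi$ rises
monotonically from $0$ to $1$. Moreover,
$\Phi(\xi)-\Phi(\xi-L)=\Sigma(\xi)/\Sigma_L(\xi)$. The pump
\begin{equation}
 \vec v=\vec e\,\sqrt{\Phi'(\eta)\,\Sigma_L(\xi)/2\pi}\,,\qquad 0\leq\xi-\eta\leq L\,,
\end{equation}
therefore satisfies \Eqref{eq:Sigma}. Inserting it into \Eqref{eq:G} gives
\begin{equation}
 |\chi(0)|=\omega c\,\frac2\pi\int{\rm d}\eta\,\Phi'(\eta)
 \Bigl(\int_\eta^{\eta+L}{\rm d}\xi\,{\rm e}^{\eta-\xi}\sqrt{\Sigma_L(\xi)}\Bigr)^2
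 \geq{\rm e}^{-2L}\,\omega cG_2\,,
\end{equation}
which is \Eqref{eq:opt2}.

Suppose that $\Sigma$ is symmetric, and place its center at $\xi=0$. Then
$\Phi(-\eta-L)=1-\Phi(\eta)$. The probability measure
$\Phi'\sqrt{\Sigma_L}\,{\rm d}\eta\,{\rm d}\xi/Z$ on the window is thus
invariant under $(\eta,\xi)\to(-\eta-L,-\xi)$, so the mean of $\xi-\eta$ is
$L/2$. Jensen's inequality now improves ${\rm e}^{-2L}$ to ${\rm e}^{-L}$.

For the laser of \cite{BIREF} we have $L=0.0371$, and we model $\Sigma$ by a
Gaussian of standard deviation $\sigma=0.0217$. By Poisson summation,
$\Sigma_L$ is constant up to a relative modulation of
$2{\rm e}^{-2\pi^2\sigma^2/L^2}<3\cdot10^{-3}$, which enters $G_2$ only at
second order. Since $G_1=\frac2\pi{\rm e}^{-L}\sinh L\int{\rm d}\xi\,\Sigma$, we
find ${\rm e}^{-L}G_2/G_1\simeq L/\sinh L>0.9997$.

An achromatic, almost uniformly filled aperture is described by
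$\vec v=\vec e\sqrt{\Sigma(\xi)/2\pi L}$. The same symmetry argument gives
\begin{equation}
 \frac{|\chi(0)|}{\omega c}\geq\frac{2{\rm e}^{-L}}{\pi L}\int{\rm d}\xi\,\Sigma
 \int_{-L}^{L}{\rm d}\zeta\,(L-|\zeta|)\,{\rm e}^{-\zeta^2/8\sigma^2}
 \geq G_1\,\frac{L}{\sinh L}\Bigl(1-\frac{L^2}{48\sigma^2}\Bigr)>0.938\,G_1\,.
\end{equation}

\emph{Ceilings for a disc and a strip.} At fixed $u$, \Eqref{eq:gauss} is a
positive superposition of Gaussians $\chi_w={\rm e}^{-2\vec x_\perp^2/w^2}$ with
total weight $\chi(0,0,u)$. By the triangle inequality it suffices to bound
$\|\Pi_D\,\chi_w(1-\Pi_D)\|^2$ uniformly in $w$ and in the size of $D$. Taking
the adjoint shows that $D$ and its complement have the same bound. In the
variable $\vec Q=w\vec q/\sqrt8$, multiplication by $\chi_w$ is convolution with
$\pi^{-1}{\rm e}^{-\vec Q^2}$. We split the operator according to its symmetry
and bound the norm in each sector by the Hilbert--Schmidt norm.

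In case (a), let the disc have radius $a$. In the sector of angular momentum
$j$, the kernel with respect to ${\rm d}Q$ is
\begin{equation}
 k_j(Q,Q')=2\sqrt{QQ'}\,{\rm e}^{-Q^2-Q'^2}I_j(2QQ')
 \leq\sqrt2\,\gamma_0\,{\rm e}^{-(Q-Q')^2}\,.
\end{equation}
We have used $0\leq I_j\leq I_0$ for the modified Bessel functions, and the known
constant $\gamma_0=\max_{y\geq0}\sqrt y\,{\rm e}^{-y}I_0(y)=0.4688\ldots$
\cite{Baillon}. The pairs with $Q<a<Q'$ and $Q'-Q=y$ fill an interval of length
at most $y$. Therefore
\begin{equation}
 R_{\rm (a)}\leq\sup_{j,a}\int_0^a{\rm d}Q\int_a^\infty{\rm d}Q'\,k_j^2
 \leq2\gamma_0^2\int_0^\infty{\rm d}y\,y\,{\rm e}^{-2y^2}=\frac{\gamma_0^2}{2}<0.11\,.
\end{equation}

In case (b), let the strip be $|Q_x|<a$. The operator factorizes, and the
factor acting along the strip has norm one. With
$k(y)=\pi^{-1/2}{\rm e}^{-y^2}$, the even and odd sectors have the kernels
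$k(Q'-Q)\pm k(Q'+Q)$ for $0<Q<a<Q'$. Their squared Hilbert--Schmidt norms are
\begin{equation}
 \int_{-a}^{a}{\rm d}Q\int_a^\infty{\rm d}Q'\,k^2(Q'-Q)
 \pm\frac2\pi\int_0^a{\rm d}Q\,{\rm e}^{-2Q^2}\int_a^\infty{\rm d}Q'\,{\rm e}^{-2Q'^2}\,.
\end{equation}
The first term is at most $\int_0^\infty{\rm d}y\,y\,k^2(y)=\frac1{4\pi}$. The two
integrals in the second term sum to $\sqrt{\pi/8}$, so that this term is at
most $\frac2\pi\cdot\frac14\cdot\frac\pi8=\frac1{16}$. This proves the bound on
$R_{\rm (b)}$. The value of $R_{\rm (c)}$ follows from \Eqref{eq:sharp}.

\emph{A grating with finite period.} Let $M$ equal one on a fraction $\nu$ of
each period and zero elsewhere, so that $M_0=\nu$ and
$\sum_{n\neq0}|M_n|^2=\nu(1-\nu)$. Let $g_n$ be the normalized Gaussian pulse of
waist $\rho w_0$ and duration $T$, centered at $x=-nd$. For $d=4w_0$ and
$\rho\leq\frac12$ the overlaps obey
$\langle g_n|g_{n'}\rangle\leq{\rm e}^{-32(n-n')^2}$. The off-diagonal elements
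of $\chi/\chi_0$ obey the same bound. We omit both, which changes the amplitude
by less than $10^{-12}\chi_0$.

The field behind the mask is $\psi=\sum_nM_ng_n$. The function $\psi'=g_0-\psi$
lies entirely in the shadows and has $\|\psi'\|^2=1-\nu$. Hence
$N_{\rm sig}\geq N_0|\langle\psi'|\chi\psi\rangle|^2/(1-\nu)$, where
\begin{equation}
 \langle\psi'|\chi\psi\rangle=\nu(1-\nu)\,\chi^{(0)}-\sum_{n\neq0}|M_n|^2\chi^{(n)}\,,\qquad
 \chi^{(n)}=\langle g_n|\chi g_n\rangle
 =\chi_0\Bigl\langle\frac{w_0^2}{w^2+\rho^2w_0^2}\,
 {\rm e}^{-2n^2d^2/(w^2+\rho^2w_0^2)}\Bigr\rangle_{\!s,u}\,.
\end{equation}
After averaging over $u$, the variable $s$ has mean zero and variance
$(\tau^2+T^2)/64$. Jensen's inequality gives
$\chi^{(0)}\geq\chi_0/[1+\rho^2+(\tau^2+T^2)/64z_R^2]$. Since
$y\,{\rm e}^{-y}\leq1/{\rm e}$, we also have
$\chi^{(n)}\leq\chi_0w_0^2/(2{\rm e}\,n^2d^2)\leq\chi_0/(32{\rm e})$ for $n\neq0$.
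Together these yield \Eqref{eq:finite}, provided its bracket is positive. The
two benchmarks in the table have $N_0\chi_0^2=4.33$ and $0.428$, and
$(\tau^2+T^2)/64z_R^2=0.114$ and $0.544$, respectively.

\emph{Smooth masks.} Let $M_n$ be the coefficients of the mask that is open for
$0<\phi<\pi$. For $0<\gamma<\frac\pi2$, replace it by
\begin{equation}
 \bar M(\phi)=\sum_{|n|\leq n_0}M_n\,{\rm e}^{-n^2\gamma/2n_0}\,{\rm e}^{in\phi}\,,
\end{equation}
which produces at most $2n_0+1$ foci. Detect in $I=[\pi+\gamma,2\pi-\gamma]$,
leaving guard strips of width $\gamma$. Without the cutoff at $n_0$, $\bar M$ is
the original mask convolved with a Gaussian of variance $\gamma/n_0$, and is at
most ${\rm e}^{-n_0\gamma/2}$ on $I$. The terms removed by the cutoff have a root
mean square of at most $\frac12{\rm e}^{-n_0\gamma/2}$. Furthermore,
$\langle\bar M\rangle=\frac12$ and
$\frac14\leq\langle|\bar M|^2\rangle\leq\frac12$. The limits in \Eqref{eq:comb}
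thus satisfy
\begin{equation}
 \frac{N_{\rm sig}}{Np_g}\geq\frac14-\frac{\gamma}{2\pi}\,,\qquad
 b\leq4\Bigl(\frac1{\sqrt2}+\frac12\Bigr)^2{\rm e}^{-n_0\gamma}<6\,{\rm e}^{-n_0\gamma}\,.
\end{equation}
For example, $\gamma=0.3$ and $n_0=83$ retain more than $20\%$ of the total signal
at $b<10^{-10}$.

\end{document}
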